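\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\len}{\mathcal H^1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\artanh}{artanh}

\title[The optimal second Robin eigenvalue]{Sharp asymptotics and symmetry
breaking for the optimal second Robin eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the supremum of the second Robin eigenvalue over all planar
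Lipschitz sets of area $A$, up to an error that vanishes as the Robin
parameter tends to $-\infty$. Numerical results of Antunes, Freitas and
Krej\v ci\v r\'ik indicated that annuli are optimal for strong attraction. We
show that they are not. The supremum exceeds the best value for rotationally
symmetric sets by $\pi(\log 2)/A+o(1)$, and it is approached by thin rings with
one corner. Symmetry is also broken for every higher eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded open set with Lipschitz boundary, not
necessarily connected, and let $\gamma<0$. The quadratic form
\[
H^1(\Omega)\ni u\mapsto\int_\Omega|\nabla u|^2\,dx
+\gamma\int_{\partial\Omega}|u|^2\,ds
\]
defines the Laplacian with the Robin condition $\partial_\nu u+\gamma u=0$. We
write $\lambda_1(\Omega,\gamma)\le\lambda_2(\Omega,\gamma)\le\cdots$ for its
eigenvalues. Given $A>0$, we are interested in
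\[
\Lambda_n(\gamma)=\sup\{\lambda_n(\Omega,\gamma):|\Omega|=A\}
\]
and in the same supremum $\Lambda_n^{\rm rad}(\gamma)$ taken over rotationally
symmetric sets.

Bareket \cite{Ba} conjectured that the disk maximizes $\lambda_1$. On a fixed
smooth domain with maximal curvature $\kappa_{\max}$,
\begin{equation}\label{eq:fixed}
\lambda_n(\Omega,\gamma)=-\gamma^2+\kappa_{\max}\gamma+o(\gamma)
\quad\text{as }\gamma\to-\infty\,;
\end{equation}
see \cite{Pan,EMP}, and \cite{HK} for further terms. An annulus therefore beats
the disk of the same area when $|\gamma|$ is large. This comparison is the
counterexample of Freitas and Krej\v ci\v r\'ik \cite{FK}. The exact range in
which the disk maximizes $\lambda_1$ has just been found in \cite{DSZ}, and the
problem with fixed perimeter is solved in \cite{AFK,BFNT,B+}.

Less is known about the second eigenvalue. Freitas and Laugesen \cite{FL},
answering \cite[Open Problem 4.41]{BFK}, proved that the disk is the maximizer
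for $|\gamma|\le\frac32\sqrt{\pi/A}$. By \eqref{eq:fixed} this fails for large
$|\gamma|$. Maximizers exist in a relaxed class \cite{BC}, and the question is
which sets take over from the disk. The numerical optimization in
\cite[Section 5]{AFK} found, for $A=1$, the disk when $\gamma>-6.4050$ and an
annulus when $\gamma<-6.4050$; see also the discussion in \cite{FL}. To our
knowledge, the optimality of annuli has remained undecided, and the order of
$\Lambda_2(\gamma)+\gamma^2$ was not known. The expansion \eqref{eq:fixed} does
not help here, because the competing sets depend on $\gamma$.

We answer both questions in the limit $\gamma\to-\infty$. Put
\[
\mathcal E(\gamma)=-\gamma^2-\frac{2\pi}{A}\Big(\log(\gamma^2A)
-\frac12\log\log(\gamma^2A)+\frac12+\log\frac2\pi\Big).
\]

\begin{thm}\label{thm:main}
The following hold as $\gamma\to-\infty$.
\begin{enumerate}
\item For every fixed $n\ge1$,
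$\ \Lambda_n^{\rm rad}(\gamma)=\mathcal E(\gamma)+o(1)$.
\item $\displaystyle\Lambda_2(\gamma)=\mathcal E(\gamma)+\frac{\pi\log2}{A}+o(1)$.
\item For $n\ge3$,
$\displaystyle\ \Lambda_n(\gamma)\ge-\gamma^2-\frac\pi A\,(1+o(1))\log(\gamma^2A)$.
\end{enumerate}
The lower bounds are realized by doubly connected domains.
\end{thm}

\begin{cor}
Let $n\ge2$. If $|\gamma|$ is large enough, no rotationally symmetric set
maximizes $\lambda_n(\cdot,\gamma)$ among sets of area $A$.
\end{cor}

The gain in (2) has an informal explanation. A nearly optimal set is a long
thin ring. Its energy is lowered both by curvature and by tunneling between its
two sides, so at a given energy a flatter portion of the ring can be made
thinner. Since only $\lambda_2$ is maximized, one bound state is free, and it
can be spent on a corner. The corner allows the rest of the ring to close up
with a non-constant curvature, and this saves area. A comparable loss of
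symmetry is known for the weighted Steklov problem on annuli \cite{FTY}.

Most of the work goes into the upper bound in (2), where nothing is assumed
about the topology or the curvature. We do not identify the maximizers exactly,
and we make no claim in higher dimensions or for $\gamma$ near $-6.4050$, where
annuli may well be optimal.

\section{Reduction to a problem with large area}

We have $\lambda_n(\Omega,\gamma)=\gamma^2\mu_n(|\gamma|\Omega)$, where
$\mu_n(\Omega)=\lambda_n(\Omega,-1)$. So we fix $\gamma=-1$ and ask how much
area is needed to have $\mu_n\ge-1-\eps$, for a small $\eps>0$. Throughout,
\begin{equation}\label{eq:scales}
R=\eps^{-1},\qquad T=\log(4R),\qquad r=RT^{-3},\qquad
\cA_c(\eps)=2\pi R\Big(T+\frac12\log T+c\Big),
\end{equation}
and
\[
q_\Omega(u)=\int_\Omega\big(|\nabla u|^2+(1+\eps)|u|^2\big)\,dx
-\int_{\partial\Omega}|u|^2\,ds\,.
\]
Thus $\mu_n(\Omega)\ge-1-\eps$ if and only if $q_\Omega$ has at most $n-1$
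negative directions.

\begin{thm}\label{thm:main'}
Let $c_*=\frac12(1-\log2)$. Fix $c\in\R$ and $n\ge1$. The following hold for
small $\eps$.
\begin{enumerate}
\item If $c<\frac12$, every rotationally symmetric set of area $\cA_c(\eps)$
has $\mu_n<-1-\eps$. If $c>\frac12$, some annulus of this area has
$\mu_1\ge-1-\eps$.
\item If $c<c_*$, every set of area $\cA_c(\eps)$ has $\mu_2<-1-\eps$. If
$c>c_*$, some doubly connected domain of this area has $\mu_2\ge-1-\eps$.
\item There is a doubly connected domain with $\mu_3\ge-1-\eps$ whose area is
$(1+o(1))\pi RT$ and depends continuously on $\eps$.
\end{enumerate}
\end{thm}

If $\cA_c(\eps)=\gamma^2A$, then
\[
\gamma^2\eps=\frac{2\pi}A\Big(\log(\gamma^2A)-\frac12\log\log(\gamma^2A)
+c+\log\frac2\pi+o(1)\Big).
\]
Hence Theorem~\ref{thm:main'} implies Theorem~\ref{thm:main}.

Assertions (1) and (3), and the second half of (2), are proved in
Section~\ref{sec:rings} with the operators of Section~\ref{sec:aux}. For the
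first half of (2), we show in Section~\ref{sec:loc} that the negative direction
can be confined to a disk of radius $r$. In Section~\ref{sec:trial} we build
trial states vanishing on this disk, and in Section~\ref{sec:area} we deduce a
sharp lower bound for the area.

The symbols $O(\cdot)$ and $o(\cdot)$ refer to $\eps\to0$ and are uniform with
respect to the sets under consideration.

\section{Perimeters and support functions}

We write $P(E)$ for the perimeter of $E$, $\len$ for length,
$e_\theta=(\cos\theta,\sin\theta)$, and $E_t=\{x:\dist(x,E)\le t\}$. A set is
called \emph{elementary} if it is bounded by finitely many segments and
circular arcs. We use the following classical facts; see \cite{Ma,Sch,Sa} for
the first three.

\begin{enumerate}
\item[(G1)] $P(E\cap E')+P(E\cup E')\le P(E)+P(E')$. Intersecting a bounded set
with a convex set does not increase its perimeter. If $E$ is bounded, open and
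connected, then $P(\conv E)\le P(E)$.
\item[(G2)] Let $\cC$ be a convex body with support function
$h(\theta)=\sup_{x\in\cC}x\cdot e_\theta$. Let $S_\cC$ be the image of
arc-length under the angle of the outward normal. Then $S_\cC=h+h''$,
$P(\cC)=\int h\,d\theta$ and $2|\cC|=\int h\,dS_\cC$.
\item[(G3)] (Crofton.) Give the lines $L=\{x\cdot e_\theta=t\}$,
$0\le\theta<\pi$, the measure $dL=dt\,d\theta$. The lines meeting $\cC$ have
measure $P(\cC)$. For elementary $E$, we have
$\int\#(L\cap\partial E)\,dL=2P(E)$ and $\int\len(L\cap E)\,dL=\pi|E|$.
\item[(G4)] (Sz.-Nagy \cite{SzN}.) Let $Z$ be the closure of an elementary open
set, possibly unbounded. If $Z$ has at most $N$ bounded components, then
$P(Z_t)\le P(Z)+2\pi Nt$.
\item[(G5)] (Bonnesen; see \cite{Os}.) A bounded simply connected elementary
domain $E$ with inradius $\varrho$ satisfies
$(P(E)-2\pi\varrho)^2\le P(E)^2-4\pi|E|$.
\end{enumerate}

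\section{Model operators}\label{sec:aux}

\subsection{The cross-section of a ring}
As in \cite{HK}, we account for curvature through a one-dimensional operator in
a weighted space. Here both ends are attractive. Let $\nu(\varrho,w,\sigma)$ be
the lowest eigenvalue, in $L^2((\varrho,\varrho+w);s\,ds)$, of the form
\[
f\mapsto\int_\varrho^{\varrho+w}|f'|^2s\,ds-\varrho|f(\varrho)|^2
-\sigma(\varrho+w)|f(\varrho+w)|^2 .
\]

\begin{lem}\label{lem:1D}
Fix $M>0$. Suppose that $\varrho+w\ge R/2$, $0<w\le MT$ and
$1\le\sigma\le1+M\eps^2$. Put $\kappa=R/(\varrho+w)$ and
$\Theta=\kappa^2+e^{2(T-w)}$. For small $\eps$:
\begin{enumerate}
\item if $\Theta\le1-\eps^{1/2}$, then $\nu(\varrho,w,\sigma)\ge-1-\eps$;
\item if $\nu(\varrho,w,\sigma)\ge-1-\eps-M\eps^2$, then $\Theta\le1+\eps^{1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
The substitution $v=s^{1/2}f$ leads to the operator $-d^2/ds^2-1/(4s^2)$, with
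attractive boundary coefficients
\[
p_-=1-\frac1{2\varrho}\,,\qquad p_+=\sigma+\frac1{2(\varrho+w)}\,.
\]
The potential is $O(\eps^2)$. Without it, the ground state is
$\cosh k_0(s-s_0)$ for some $s_0$, and the eigenvalue is $-k_0^2$, where
$k_0w=\artanh(p_+/k_0)+\artanh(p_-/k_0)$. Therefore $k\ge k_0$ if and only if
\[
k>p_+\quad\text{and}\quad(k-p_+)(k-p_-)\ge(k+p_+)(k+p_-)e^{-2kw}.
\]
If $k^2=1+\eps+O(\eps^2)$, then $k-p_\pm=\frac\eps2(1\mp\kappa+O(\eps T))$, and
the last inequality reads
\[
1-\kappa^2+O(\eps T)\ge e^{2(T-w)}(1+O(\eps T)).
\]
Both assertions follow.
\end{proof}

\subsection{Two corners with a single bound state}
We count the bound states of a corner by Neumann bracketing, as is done in
\cite{KOP}.

\begin{lem}\label{lem:sector}
Consider a circular sector of radius $w$ and opening $2b$, with the Robin
condition ($\gamma=-1$) on the arc and the Neumann condition on the radii. If
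$b^2w\le1$, its second eigenvalue is at least $-1$.
\end{lem}

\begin{proof}
We separate variables. The radial form is nonnegative when $f(w)=0$, so it has
at most one negative eigenvalue. That eigenvalue is at least $-1-2/w$, because
\[
wf(w)^2=\frac1w\int_0^w(s^2f^2)'\,ds
\le\int_0^w\Big(f'^2+f^2+\frac2wf^2\Big)s\,ds .
\]
A non-constant angular mode adds at least $\pi^2/(2bw)^2\ge2/w$.
\end{proof}

\begin{lem}\label{lem:square}
Consider a square of side $w$, with the Robin condition ($\gamma=-1$) on two
adjacent sides and the Neumann condition on the other two. For large $w$, its
second eigenvalue is at least $-1$.
\end{lem}

\begin{proof}
The first Robin--Neumann eigenvalue on $(0,w)$ is $-k^2$ with $k\tanh(kw)=1$,
so it equals $-1+O(e^{-2w})$. The second is at least the first
Dirichlet--Neumann eigenvalue $\pi^2/(4w^2)$. The second eigenvalue of the
square is their sum.
\end{proof}

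\section{Localization of the negative direction}\label{sec:loc}

\subsection{Sets of small diameter}

\begin{lem}\label{lem:small}
Fix $n\ge1$ and let $\eps$ be small.
\begin{enumerate}
\item If $\diam\Omega<R$, then $\mu_1(\Omega)<-1-\eps$.
\item If $\Omega\subset B(0,R/2)$ is rotationally symmetric about $0$ and
$|\Omega|\ge R$, then $\mu_n(\Omega)<-1-\eps$.
\item If $\Omega$ is connected, $\diam\Omega\le R/2$ and $|\Omega|\ge R$, then
$\mu_2(\Omega)<-1-\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(s,\theta)$ be polar coordinates about a point $y$. For integers
$0\le j\le k$, let $u=s^ke^se^{ij\theta}$. The divergence theorem gives
$\int_{\partial\Omega}|u|^2\ge\int_\Omega(\partial_s+s^{-1})|u|^2$, and so
\[
q_\Omega(u)\le\int_\Omega\Big(\eps-\frac1s+\frac{2k^2}{s^2}\Big)|u|^2\,dx .
\]
Taking $k=0$ and $y\in\Omega$ proves (1).

For $k\ge1$, the integrand is bounded above for $s\le8k^2$, and it is at most
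$-1$ for $8k^2\le s\le R/2$. Hence $q_\Omega(u)<0$ when
$\Omega\subset B(y,R/2)$ and $|\Omega|\ge R$. In case (2), take $y=0$ and
$k=n$. The functions with different $j$ are orthogonal for $q_\Omega$, which
proves the claim. In case (3), take $j=k=1$ and use Weinberger's center of mass
argument \cite{We,FL}. Let $u_1>0$ be the ground state and let $y$ minimize
$\int_\Omega\Phi(|x-y|)u_1\,dx$, where $\Phi'(s)=se^s$. Then $y$ lies in the
closed convex hull of $\Omega$, and $u$ is orthogonal to $u_1$.
\end{proof}

\subsection{The exceptional disk}

\begin{defi}
Let $\omega$ be a bounded Lipschitz open set with polygonal boundary and let
$p\in\R^2$. The pair $(\omega,p)$ is \emph{admissible} if
\begin{itemize}
\item $\omega\cup B(p,r)$ is connected and $\omega\not\subset B(p,10r)$;
\item $|\omega|\le2\pi R(T+\log T)$;
\item $q_\omega(u)\ge0$ for every Lipschitz function $u$ vanishing on $B(p,r)$.
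\end{itemize}
\end{defi}

\begin{pro}\label{pro:loc}
Let $\eps$ be small. Suppose that $R\le|\Omega|\le2\pi R(T+\log T)-1$ and
$\mu_2(\Omega)\ge-1-\eps+\eps^{3/2}$. Then there is an admissible pair
$(\omega,p)$ with $|\omega|\le|\Omega|+1$.
\end{pro}

\begin{proof}
If $\Omega$ is disconnected, one of its components has
$\mu_1\ge\mu_2(\Omega)$. So in all cases Lemma~\ref{lem:small} provides a
component $\Omega'$ with $\diam\Omega'\ge R/2$ and
$\mu_2(\Omega')\ge\mu_2(\Omega)$.

Let $\Omega_j$ be bounded by polygons inscribed in $\partial\Omega'$, with mesh
tending to zero. In Lipschitz charts, the graphs converge uniformly, and their
slopes converge boundedly almost everywhere. Thus the $\Omega_j$ have uniform
extension and trace inequalities, and $u_j\rightharpoonup u$ in $H^1(\R^2)$
implies $\int_{\partial\Omega_j}u_j^2\to\int_{\partial\Omega'}u^2$. Applied to
the first two eigenfunctions, this gives
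$\liminf\mu_2(\Omega_j)\ge\mu_2(\Omega')$. For large $j$, the connected set
$\omega=\Omega_j$ therefore satisfies $|\omega|\le|\Omega|+1$ and
$\diam\omega\ge R/3$, and the form
$\tilde q=q_\omega-\frac12\eps^{3/2}\|\cdot\|^2_{L^2(\omega)}$ has at most one
negative direction.

Suppose that $\tilde q(v)<0$ for some $v$ supported in a disk of radius $r/3$.
Pick $p\in\omega$ in that disk. If $u$ vanishes on $B(p,r)$, then $u$ and $v$
have disjoint supports, so $\tilde q(u)\ge0$.

If there is no such $v$, take a partition of unity $\sum\chi_i^2=1$ subordinate
to disks of radius $r/3$, with
$\sum|\nabla\chi_i|^2=O(r^{-2})=o(\eps^{3/2})$. The IMS formula gives
$q_\omega(u)\ge\sum\tilde q(\chi_iu)\ge0$ for all $u$, and any $p\in\omega$
will do.
\end{proof}

\section{Construction of nearly optimal rings}\label{sec:rings}

\subsection{Rings with at most one corner}\label{sec:teardrop}
Fix $a\in[0,1)$, and let $\eta$ range over a compact subset of $(0,\infty)$.
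Define
\[
y(\theta)=\frac1{2(1-a\cos\theta)}\,,\qquad
\varrho(\theta)=R\Big(1+\frac{y(\theta)}T\Big),\qquad
w(\theta)=T+\frac12\log\frac T{2y(\theta)}+\eta .
\]
Since $\int_0^{2\pi}y\cos\theta\,d\theta\ge0$, there is $b\ge0$ such that
\begin{equation}\label{eq:b}
\int_b^{2\pi-b}\varrho(\theta)e_\theta\,d\theta=0,\qquad
2b=\frac1T\int_0^{2\pi}y\cos\theta\,d\theta+O(T^{-2}),
\end{equation}
with $b=0$ when $a=0$. The convex arc $\Gamma(\theta)$, $b\le\theta\le2\pi-b$,
with normal $e_\theta$ and radius of curvature $\varrho(\theta)$ is then
closed. If $b>0$, it has one corner. For $|\theta|\le b$ we set
$\Gamma(\theta)=\Gamma(b)$, and we replace $w(\theta)$ by $w(b)$. Let
\[
\Omega=\{\Gamma(\theta)+te_\theta:\ \theta\in\R/2\pi\mathbb Z,\ 0<t<w(\theta)\}.
\]
This is a doubly connected Lipschitz domain, and it is an annulus if $a=0$.

On the part $b<\theta<2\pi-b$, we have $dx=(\varrho+t)\,dt\,d\theta$ and
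$|\nabla u|\ge|\partial_tu|$. The two boundary length elements are
$\varrho\,d\theta$ and $\sigma(\varrho+w)\,d\theta$, where
$\sigma^2=1+w'^2/(\varrho+w)^2=1+O(\eps^2)$. Moreover,
\[
\Big(\frac R{\varrho+w}\Big)^2+e^{2(T-w)}
\le1-\frac{2y}T(1-e^{-2\eta})+O(T^{-2})\le1-\eps^{1/2}.
\]
By Lemma~\ref{lem:1D}, applied for each $\theta$, this part contributes a
nonnegative amount to $q_\Omega(u)$. The remaining part is a sector with
$b^2w=O(1/T)$, to which Lemma~\ref{lem:sector} applies. Hence
$\mu_2(\Omega)\ge-1-\eps$, and $\mu_1(\Omega)\ge-1-\eps$ if $a=0$.

By \eqref{eq:b},
\[
|\Omega|=\int_b^{2\pi-b}\varrho w\,d\theta+O(T^2)=\cA_{c(a)+\eta}(\eps)+o(R),
\]
where
\[
c(a)=\frac1{4\pi}\int_0^{2\pi}
\Big(\frac{1-\cos\theta}{1-a\cos\theta}+\log(1-a\cos\theta)\Big)d\theta .
\]
We have $c(0)=\frac12$. Also $c(a)\to c_*$ as $a\to1$, because
\begin{equation}\label{eq:log2}
\int_0^{2\pi}\log(1-\cos\theta)\,d\theta=-2\pi\log2 .
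\end{equation}
The area is continuous in $\eta$, so it can be made equal to $\cA_c(\eps)$
whenever $c>c(a)$. This proves the existence statements in
Theorem~\ref{thm:main'}(1) and (2).

\subsection{Rings with two corners}
Let $\varrho=R(1+1/T)$ and $w=T+\log T$. Two quarter circles of radius
$\varrho$ bound a lens with two right angles. Surround the lens by the two
annular sectors of width $w$ built on its sides, and by the two squares of side
$w$ that fill the gaps at its vertices. Since
$(1+1/T)^{-2}+T^{-2}\le1-\eps^{1/2}$, Lemmas~\ref{lem:1D} and~\ref{lem:square}
show that this ring has $\mu_3\ge-1-\eps$. Its area is
$\pi\varrho w+(2+\frac\pi2)w^2$. This proves Theorem~\ref{thm:main'}(3).

\subsection{The best rotationally symmetric set}
Let $\Omega$ be rotationally symmetric, with $|\Omega|=\cA_c(\eps)$ and
$\mu_n(\Omega)\ge-1-\eps$. By Lemma~\ref{lem:small}, its outermost component
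has outer radius at least $R/2$. In view of the area, this component is an
annulus $\{\varrho<|x|<\varrho+w\}$ with $w=O(T)$. Separation of variables
gives $\mu_n(\Omega)\le\nu(\varrho,w,1)+n^2/\varrho^2$.

Put $v=e^{2(T-w)}$. Lemma~\ref{lem:1D} yields $\kappa^2+v\le1+\eps^{1/2}$. Thus
$w\ge T-1$ and $\kappa^{-1}\ge1+\frac12(1-\kappa^2)\ge1+\frac v2-\eps^{1/2}$.
Consequently,
\[
\frac{|\Omega|}{2\pi R}\ge\frac w\kappa-o(1)
\ge T-\frac12\log v+\frac{T-1}2\,v-o(1)
\ge T+\frac12\log T+\frac12-o(1).
\]
This is impossible for $c<\frac12$, and Theorem~\ref{thm:main'}(1) is proved.

\section{Trial states in an arbitrary set}\label{sec:trial}

In this section $(\omega,p)$ is an admissible pair. We take $p$ as the origin
and put $B=B(0,3r)$. Our trial states are functions of a phase $\zeta$ with
$|\nabla\zeta|=1$, so that their energy can be expressed by perimeters.

\subsection{Filling the small holes}

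\begin{lem}
If $u$ is real, Lipschitz, and vanishes on $B(0,r)$, then
\begin{equation}\label{eq:S}
\int_{\partial(\omega\cup B)}u^2\le
\int_{\omega\cup B}\big(|\nabla u|^2+(1+\eps)u^2\big)+\frac1r\int_Bu^2 .
\end{equation}
\end{lem}

\begin{proof}
The divergence theorem for $u^2x/|x|$ in $B\setminus\overline\omega$ gives
\[
\int_{\partial B\setminus\omega}u^2\le\int_{\partial\omega\cap B}u^2
+\int_{B\setminus\omega}\big(|\nabla u|^2+u^2+r^{-1}u^2\big).
\]
Now add the inequality $q_\omega(u)\ge0$.
\end{proof}

Let $\chi$ be a $1$-Lipschitz cut-off that equals $0$ for $|x|\le3r-T-1$ and
$1$ for $|x|\ge3r-T$. Taking $u=\chi$ in \eqref{eq:S} gives
$P(\omega\cup B)=O(RT)$.

Let $W$ be the union of $\omega\cup B$ and all the bounded components of its
complement whose perimeter is at most $RT^{-7}$. This is a connected elementary
open set. Since $\partial W\subset\partial(\omega\cup B)$, inequality
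\eqref{eq:S} remains true with $W$ in place of $\omega\cup B$. Let $N$ be the
number of bounded components of $W^c=\R^2\setminus W$. Using the isoperimetric
inequality for the filled holes, we get
\begin{equation}\label{eq:W}
P(W)=O(RT),\qquad|W|=O(r^2),\qquad N=O(T^8).
\end{equation}

Let $\zeta$ be Lipschitz, with $|\nabla\zeta|=1$ almost everywhere in $W$. For
almost every $z$, put
\begin{equation}\label{eq:D}
D_\zeta(z)=\len(\partial W\cap\{\zeta>z\})-\len(W\cap\{\zeta=z\})
=P(W)-P(W\cap\{\zeta<z\}).
\end{equation}
If $\Phi\in C^1(\R)$ is nondecreasing and $\Phi(-\infty)=0$, the coarea formula
gives
\begin{equation}\label{eq:coarea}
\int_{\partial W}\Phi(\zeta)-\int_W\Phi'(\zeta)=\int_\R\Phi'(z)D_\zeta(z)\,dz .
\end{equation}

\subsection{Trial states that detect the area}
Define
\[
\tau_1=\frac12\log(RT^{-10}),\qquad\zeta_1(x)=\tau_1-\dist(x,W^c).
\]
The next trial state equals $1$ in the bulk of $W$. This device belongs to the
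method of interior parallels \cite{PW,FK}; see also \cite[Section 2.1]{DSZ}.

\begin{lem}\label{lem:cosh}
Let $\zeta$ be as above, with $\zeta\ge\zeta_1$ in $W$ and
$\zeta_+=(\zeta_1)_+$ in $B$. Then
\begin{equation}\label{eq:cosh}
|\omega|\ge\int_{\partial W}\Big(\zeta+\frac12\Big)
+\int_0^\infty2\sinh^2z\;D_\zeta(z)\,dz-\eps\int_W\sinh^2\zeta_+-o(R).
\end{equation}
\end{lem}

\begin{proof}
Take $u=\chi\cosh\zeta_+$. Since $B\subset W$ and $\tau_1\le T$, we have
$\zeta_+=0$ wherever $\chi\ne1$. The right side of \eqref{eq:S} is therefore at
most
\[
(1+\eps)|\omega|+(2+\eps)\int_W\sinh^2\zeta_++O(rT)+O(Te^{2\tau_1}).
\]
The last two terms and $\eps|\omega|$ are $o(R)$. Let
$\Phi(z)=\int_0^{z_+}2\sinh^2t\,dt$. For $z\ge0$ we have
$\cosh^2z=\Phi(z)+z+\frac12+\frac12e^{-2z}$. Insert this on $\partial W$ and
use \eqref{eq:coarea}.
\end{proof}

\begin{cor}\label{cor:P}
$P(W)\le4\pi R\big(1+O(T^{-1}\log T)\big)$.
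\end{cor}

\begin{proof}
By (G4), $D_{\zeta_1}(z)\ge-2\pi N(\tau_1-z)_+$, and
\begin{equation}\label{eq:eps1}
\eps\int_We^{2\zeta_1}
\le\eps e^{2\tau_1}\int_0^\infty e^{-2t}\big(P(W)+2\pi Nt\big)dt=o(R).
\end{equation}
Since $Ne^{2\tau_1}=o(R)$, Lemma~\ref{lem:cosh} with $\zeta=\zeta_1$ gives
$\tau_1P(W)\le|\omega|+o(R)$. Finally, $\tau_1=T/2-O(\log T)$.
\end{proof}

\subsection{Trial states that detect the curvature}
Let $\cC=\conv W=\conv(\omega\cup B)$, and let $h$ be its support function. By
(G1) and Corollary~\ref{cor:P}, $P(\cC)=O(R)$.

Since $\omega\not\subset B(0,10r)$, the set $\{h\le4r\}$ lies in an arc of
length $2\pi-2\arccos\frac25<4$. After a rotation, let $[-b,b]$ be the smallest
subarc containing this set, with $b=0$ if the set is empty. Put $G=[b,2\pi-b]$.
Then
\begin{equation}\label{eq:G}
b<2,\qquad h\ge4r\ \text{ on }G,\qquad h(\pm b)=4r\ \text{ if }b>0 .
\end{equation}
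For $\theta\in G$, the affine function $d_\theta(x)=h(\theta)-x\cdot e_\theta$
is nonnegative on $\cC$ and at least $r$ on $B$.

Single exponentials $e^{-d_\theta}$ are standard trial states \cite{DK}. We use
their weighted upper envelopes. Let $\psi\ge0$ be upper semicontinuous on $G$,
with $M=\max\psi>0$, and put
\[
F_\psi(x)=\max_{\theta\in G}\psi(\theta)e^{-2d_\theta(x)},\qquad
\zeta_\psi=\frac12\log F_\psi,\qquad D_\psi=D_{\zeta_\psi}.
\]
The function $\zeta_\psi$ is convex, and $|\nabla\zeta_\psi|=1$ almost
everywhere.

\begin{lem}\label{lem:exp}
We have $D_\psi\ge0$, and
\begin{equation}\label{eq:Dpsi}
D_\psi(z)\ge\int_G\Big(\frac12\log\psi-z\Big)_+d\theta
\qquad\text{for }z>\frac12\log M-r .
\end{equation}
Moreover,
\begin{gather}
\int_\R e^{2z}D_\psi(z)\,dz=O(M),\label{eq:Dsmall}\\
R\int_G\psi\,d\theta-O(M)\le2\int_WF_\psi\le\int_{\partial W}F_\psi\,.
\label{eq:curv}
\end{gather}
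\end{lem}

\begin{proof}
Let $V$ be the intersection of $\{\zeta_\psi<z\}$ with a disk containing $\cC$.
This set is convex, so $D_\psi(z)=P(W)-P(W\cap V)\ge0$. If
$z>\frac12\log M-r$, then $0\in V$ and $W\cup V$ is connected. By (G1) and
(G2),
\[
D_\psi(z)\ge P(W\cup V)-P(V)\ge P(\conv(W\cup V))-P(V)=\int(h-h_V)_+\,d\theta ,
\]
where $h_V$ is the support function of $V$. Since
$h_V\le h-\frac12\log\psi+z$ on $G$, we obtain \eqref{eq:Dpsi}.

The function $u=(F_\psi^{1/2}-M^{1/2}e^{-r})_+$ vanishes on $B$. On $\overline W$
it satisfies $|\nabla u|^2\le F_\psi$ and
$F_\psi-2Me^{-r}\le u^2\le F_\psi$. Using \eqref{eq:Dpsi}, \eqref{eq:coarea}
and \eqref{eq:S} in turn, we find
\[
\frac12\int_G\psi-O(Me^{-r})\le\int_\R2e^{2z}D_\psi\,dz
=\int_{\partial W}F_\psi-2\int_WF_\psi\le\eps\int_WF_\psi+O(MRe^{-r}).
\]
Together with $D_\psi\ge0$, this gives \eqref{eq:curv}. It also gives
\eqref{eq:Dsmall}, since $\eps\int_WF_\psi\le\eps MP(W)=O(M)$.
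\end{proof}

\begin{lem}\label{lem:hull}
Suppose that $\psi$, extended by zero, is Lipschitz on the circle, and let
$M'=\|\psi\|_\infty+\|\psi'\|_\infty$. Then
\[
2\int_WF_\psi\le\int\psi\,dS_\cC+O(R^{3/4}M').
\]
\end{lem}

\begin{proof}
The argument for the second inequality in \eqref{eq:curv} applies to $\cC$ as
well. Thus $2\int_WF_\psi\le2\int_\cC F_\psi\le\int_{\partial\cC}F_\psi$.

Put $\sigma=R^{-1/4}$. Call $x\in\partial\cC$ good if the normal turns by at
most $\sigma/2$ along the arc of length $2R^{1/2}$ centered at $x$. The total
turning is $2\pi$, so the other points form a set of length $O(R^{3/4})$. On
that set we use $F_\psi\le M$.

Let $x$ be a good point with normal angle $\theta_x$. If
$\sigma\le|\theta-\theta_x|\le\pi-\sigma$, moving to one end of the arc shows
that $d_\theta(x)\ge R^{1/2}\sin(\sigma/2)$. If $|\theta-\theta_x|>\pi-\sigma$,
then $x\cdot e_\theta\le-h(\theta_x)+\sigma|x|\le0$, because $h\ge3r$ and
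$|x|=O(R)$. In that case $d_\theta(x)\ge3r$. Hence
$F_\psi(x)\le\psi(\theta_x)+\sigma M'$, and it remains to integrate over
$\partial\cC$.
\end{proof}

\section{Lower bound for the area}\label{sec:area}

\begin{thm}\label{thm:area}
Every admissible pair $(\omega_0,p_0)$ satisfies
$|\omega_0|\ge\cA_{c_*}(\eps)-o(R)$.
\end{thm}

Among the admissible pairs $(\omega,p)$ with $\omega\subset\omega_0$, choose
one for which $P(\cC)$ is within $1$ of its infimum. It suffices to bound
$|\omega|$ from below. We keep the notation of Section~\ref{sec:trial} for this
pair.

\subsection{The length of the boundary}
Our choice ensures that $W$ cannot be cut at a thin neck. This forces its
boundary to be nearly twice as long as that of its convex hull.

\begin{lem}\label{lem:crofton}
$P(W)\ge2P(\cC)-O(RT^{-5/4})$.
\end{lem}

\begin{proof}
Since $W$ is connected, almost every line meeting $\cC$ either meets
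$\partial W$ at least four times or meets $W$ in a single segment. By (G3), it
suffices to show that the lines of the second kind have measure $O(\delta)$,
where $\delta=RT^{-5/4}$.

The lines meeting $\overline B$ have measure $6\pi r$. Those with
$\len(L\cap W)>r$ have measure $O(r)$, by \eqref{eq:W}. Those within distance
$\delta$ of a parallel support line of $\cC$ have measure $O(\delta)$. Suppose
that a line $L$ belongs to none of these families, avoids the vertices of
$\omega$, and meets $W$ in a single segment, with midpoint $p'$. Let $\Pi$ be
the open half-plane bounded by $L$ that does not contain $B$, and let
$\omega'=\omega\cap\Pi$.

The pair $(\omega',p')$ is admissible. Indeed, every component of $\omega'$ is
adjacent to $L\cap W\subset B(p',r)$, and $\overline{\omega'}$ reaches distance
$\delta>10r$ from $L$. A function on $\omega'$ that vanishes on $B(p',r)$
extends by zero to a function on $\omega$ that vanishes on $B$ and has the same
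energy.

The convex hull associated with the new pair lies in $(\cC\cap\Pi)_{3r}$. Now
$\cC\cap\Pi$ is obtained from $\cC$ by removing a cap of height at least
$\delta$ over a chord of length $l=O(R)$. This lowers the perimeter by at least
$\sqrt{l^2+4\delta^2}-l$, which is bounded below by a positive multiple of
$RT^{-5/2}$. For small $\eps$ this exceeds $6\pi r+1$, contradicting the choice
of $(\omega,p)$.
\end{proof}

\subsection{The convex hull}
Put
\[
X=P(\cC)-2\pi R,\qquad m(\theta)=(\cos b-\cos\theta)_+\,.
\]

\begin{lem}\label{lem:m}
We have $b=O(T^{-1/4})$ and $-O(r)\le X\le O(RT^{-1}\log T)$. Moreover,
\begin{gather}
\int m\,dS_\cC-R\int m\,d\theta\le X+O(r),\label{eq:m}\\
|\cC|\ge\pi R^2\big(1-O(T^{-1/4})\big).\label{eq:areaC}
\end{gather}
\end{lem}

\begin{proof}
The upper bound for $X$ follows from Corollary~\ref{cor:P} and
Lemma~\ref{lem:crofton}. We have
$m+m''=\cos b\;\mathbf 1_G+\sin b\,(\delta_b+\delta_{-b})$. By (G2) and
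\eqref{eq:G},
\[
\int m\,dS_\cC\le(\cos b)_+P(\cC)+8r,\qquad
\int m\,d\theta=2\pi\cos b+2(\sin b-b\cos b).
\]
By \eqref{eq:curv} and Lemma~\ref{lem:hull}, the left side of \eqref{eq:m} is
at least $-O(R^{3/4})$. Since $\int m\,d\theta$ is bounded away from zero for
$b\le2$, this forces $b<\pi/2$. Then
\[
-O(r)\le\int m\,dS_\cC-R\int m\,d\theta\le X\cos b-2R(\sin b-b\cos b)+8r .
\]
The upper bound for $X$ now gives $b^3=O(T^{-1}\log T)$. It follows that
$X\ge-O(r)$, and \eqref{eq:m} holds.

Let $\xi$ be a cut-off supported in $G$ and equal to $1$ outside an arc of
length $O(T^{-1/4})$, with $0\le\xi\le1$ and $|\xi'|\le T^{1/4}$. Applying
\eqref{eq:curv} and Lemma~\ref{lem:hull} to $\psi=\xi h$, we obtain
\[
2|\cC|\ge\int\xi h\,dS_\cC\ge R\int\xi h\,d\theta-O(R^{7/4}T^{1/4})
\ge RP(\cC)-O(R^2T^{-1/4}).\qedhere
\]
\end{proof}

\subsection{The cavity}

\begin{lem}\label{lem:K}
There is a connected elementary open set $K\subset W^c$ such that:
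\begin{enumerate}
\item $d_\theta\ge T/4$ on $K$ for all $\theta\in G$, and $\dist(K,B)\ge T$;
\item $P(K)$ and $\len(\partial K\cap\partial W)$ both equal
$2\pi R(1+O(T^{-1/24}))$;
\item $P(W^c\cup K_t)\le P(W)+2\pi t$ for all $t>0$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: a convex curve that lies mostly in $W$.} For $t>0$, let
\[
H^t=\{x:\min_{\theta\in G}d_\theta(x)>t\},\qquad
\alpha(t)=\len(W\cap\partial H^t),\qquad
\beta(t)=\len(\partial W\setminus H^t).
\]
Apply Lemma~\ref{lem:exp} with $\psi=1$ on $G$, for which
$D_\psi(-t)=\beta(t)-\alpha(t)$. By \eqref{eq:curv},
\[
\beta(t)+e^{-2t}P(W)\ge2(\pi-b)R-O(1).
\]
By \eqref{eq:Dsmall}, there is $t\in[T/4,T/4+1]$ with
$\beta(t)-\alpha(t)=O(R^{1/2})$. For this $t$, both $\alpha(t)$ and $\beta(t)$
are at least $2\pi R(1-O(T^{-1/4}))$.

The support function of $H^t$ is at most $h$ on $G$. If $b>0$, it is at most
$4r/\cos b$ on $[-b,b]$, by \eqref{eq:G}. Thus $P(H^t)\le P(\cC)+O(r)$. Also
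$|H^t|\ge|\cC|-tP(\cC)$, because $H^t$ contains the inner parallel set of $\cC$
at distance $t$. Let $H\subset H^t$ be an open convex polygon close enough to
$H^t$. Since $W$ is open, Lemma~\ref{lem:m} and Corollary~\ref{cor:P} give
\begin{equation}\label{eq:H}
\len(\partial H\setminus W)=O(RT^{-1/4}),\qquad
\len(\partial W\cap H)\le2\pi R\big(1+O(T^{-1/4})\big).
\end{equation}

\emph{Step 2: a large disk.} By \eqref{eq:H}, \eqref{eq:areaC} and
\eqref{eq:W}, the set $E=H\setminus\overline W$ satisfies
\[
P(E)\le2\pi R\big(1+O(T^{-1/4})\big),\qquad
|E|\ge\pi R^2\big(1-O(T^{-1/4})\big).
\]
Let $E'$ be a component of $E$ of largest area. The isoperimetric inequality,
applied to each component, gives $|E|\le P(E)\sqrt{|E'|/4\pi}$. So $E'$
satisfies the same two bounds as $E$. It is simply connected, because
$\overline W$ is connected and not contained in $H$. By (G5), $E'$ contains a
disk $B(y,\varrho)$ with $\varrho\ge R(1-O(T^{-1/8}))$.

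Taking the convex hull of this disk and a point at distance $\varrho(1+s)$ from
$y$ increases the perimeter by an amount of order $\varrho s^{3/2}$, for small
$s$. Since $P(\conv E')\le P(E')$, we deduce that
$E'\subset B(y,\varrho(1+O(T^{-1/12})))$.

\emph{Step 3: definition of $K$.} The disks $B$ and $B(y,\varrho)$ are
disjoint. Let $e$ be the unit vector pointing from $y$ to $0$, and let
$\Pi=\{x:(x-y)\cdot e<\varrho-T\}$. Let $K$ be the component of $E\cap\Pi$
containing $y$. Then (1) holds, and $2\pi(\varrho-T)\le P(K)\le P(E')$. By
Step~2, $\len(\partial K\cap\partial\Pi)=O(RT^{-1/24})$. Together with
\eqref{eq:H}, this proves (2).

Up to a null set, $W^c\cap K_t\cap H\cap\Pi$ is the union of $K$ and a subset
of the other components of $E\cap\Pi$. So (G1) gives
$P(W^c\cap K_t)\ge P(K)$. Using (G1) again, and then (G4),
\[
P(W^c\cup K_t)\le P(W)+P(K_t)-P(K)\le P(W)+2\pi t .\qedhere
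\]
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Put
\[
\psi=16R\tau_1m,\qquad\tau_2=\frac12\log(2R),\qquad
\zeta_2=\tau_2-\dist(\cdot,K),\qquad\zeta=\max(\zeta_1,\zeta_2,\zeta_\psi).
\]
The functions $\zeta_2$ and $\zeta_\psi$ are negative on $B$, so
Lemma~\ref{lem:cosh} applies to $\zeta$. By Lemma~\ref{lem:K}(1), and because
$\zeta_\psi$ is $1$-Lipschitz,
\begin{equation}\label{eq:disj}
\zeta_2+\zeta_\psi\le\tau_2+\frac12\log\max\psi-\frac T4
=2\tau_1+O(\log T)-\frac T4<2\tau_1 .
\end{equation}
We estimate the terms of \eqref{eq:cosh} separately.

\emph{The boundary term.} By \eqref{eq:disj},
$\zeta=\tau_1+(\zeta_2-\tau_1)_++(\zeta_\psi-\tau_1)_+$ on $\partial W$.
Lemma~\ref{lem:crofton} gives
\begin{equation}\label{eq:t1}
\Big(\tau_1+\frac12\Big)P(W)\ge4\pi R\tau_1+2\pi R+2\tau_1X-o(R).
\end{equation}
Since $\tau_2-\tau_1=O(\log T)$, Lemma~\ref{lem:K}(2) gives
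\begin{equation}\label{eq:t2}
\int_{\partial W}(\zeta_2-\tau_1)_+\ge\pi R\log(2R)-2\pi R\tau_1-o(R).
\end{equation}

Let $g=\frac12\log\psi-\tau_1$ on $G'=\{m\ge1/T\}$, and $g=0$ elsewhere. On
$G'$ we have $5\log T\le g\le6\log T$, and therefore
\[
(g-d)_+\ge ge^{-2d}-T^{-1}\qquad\text{for all }d\ge0 .
\]
Indeed, $g-d-ge^{-2d}$ is concave in $d$ and nonnegative at $d=0$ and $d=g-1$,
while $ge^{-2d}\le T^{-1}$ for $d\ge g-1$. It follows that
$(\zeta_\psi-\tau_1)_+\ge F_g-T^{-1}$ on $\partial W$. The complement of $G'$
has length $O(T^{-1/4})$. Also $\int_{G'}\log m\,d\theta\to-2\pi\log2$, by
\eqref{eq:log2} and the formula $m=2\sin\frac{\theta-b}2\sin\frac{\theta+b}2$
on $G$. Since $16\tau_1=8T(1+o(1))$, inequality \eqref{eq:curv} for $g$ yields
\begin{equation}\label{eq:t3}
\int_{\partial W}(\zeta_\psi-\tau_1)_+\ge R\int g\,d\theta-o(R)
=\pi R\log(4RT)-2\pi R\tau_1-o(R).
\end{equation}

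\emph{The levels $0<z<\tau_1$.} Let $Z=W^c\cup K_{\tau_2-\tau_1}$. This set has
at most $N$ bounded components. The set $W\cap\{\zeta<z\}$ is the intersection
of the convex set $\{\zeta_\psi<z\}$ with the complement of $Z_{\tau_1-z}$. By
(G1), (G4) and Lemma~\ref{lem:K}(3),
\[
D_\zeta(z)\ge-2\pi(\tau_2-\tau_1)-2\pi N(\tau_1-z).
\]
These levels thus contribute at least $-O(T^8e^{2\tau_1})=-o(R)$ to
\eqref{eq:cosh}.

\emph{The levels $z>\tau_1$.} By \eqref{eq:disj} and \eqref{eq:D}, we have
$D_\zeta=D_\psi+D_{\zeta_2}$ at these levels. Lemma~\ref{lem:K}(3) gives
$D_{\zeta_2}(z)\ge-2\pi(\tau_2-z)_+$. For every $\tau\le T$,
\[
\int_{\tau_1}^\infty2\sinh^2z\;(\tau-z)_+\,dz=\frac18e^{2\tau}+O(Te^{2\tau_1}).
\]
With \eqref{eq:Dpsi}, we obtain
\begin{equation}\label{eq:t4}
\int_0^\infty2\sinh^2z\;D_\zeta(z)\,dz
\ge2\tau_1R\int m\,d\theta-\frac{\pi R}2-o(R).
\end{equation}

\emph{The last term.} We use
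$\sinh^2\zeta_+\le\frac14(e^{2\zeta_1}+e^{2\zeta_2}+F_\psi)$. By (G4),
\[
\frac\eps4\int_We^{2\zeta_2}
\le\frac12\int_0^\infty e^{-2t}\big(P(K)+2\pi t\big)dt=\frac{\pi R}2+o(R).
\]
Together with \eqref{eq:eps1} and Lemma~\ref{lem:hull}, this gives
\begin{equation}\label{eq:t5}
-\eps\int_W\sinh^2\zeta_+\ge-2\tau_1\int m\,dS_\cC-\frac{\pi R}2-o(R).
\end{equation}

Inserting \eqref{eq:t1}--\eqref{eq:t5} into \eqref{eq:cosh}, we arrive at
\[
|\omega|\ge\pi R\big(\log(8R^2T)+1\big)
+2\tau_1\Big(X+R\int m\,d\theta-\int m\,dS_\cC\Big)-o(R).
\]
The first term equals $\cA_{c_*}(\eps)$. By \eqref{eq:m}, the second is at
least $-O(rT)=-o(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main'}]
After Section~\ref{sec:rings}, only the first half of (2) remains. Let $c<c_*$
and let $\eps'$ be small. Suppose that $|\Omega|=\cA_c(\eps')$ and
$\mu_2(\Omega)\ge-1-\eps'$. Define a small $\eps$ by $\eps'=\eps-\eps^{3/2}$,
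so that $|\Omega|=\cA_c(\eps)+o(R)$. Proposition~\ref{pro:loc} and
Theorem~\ref{thm:area} give $|\Omega|\ge\cA_{c_*}(\eps)-o(R)$, which is a
contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFK} P.~R.~S. Antunes, P. Freitas, D. Krej\v ci\v r\'ik. Bounds and
extremal domains for Robin eigenvalues with negative boundary parameter.
\emph{Adv. Calc. Var.} 10 (2017), 357--379.

\bibitem{Ba} M. Bareket. On an isoperimetric inequality for the first
eigenvalue of a boundary value problem. \emph{SIAM J. Math. Anal.} 8 (1977),
280--287.

\bibitem{BC} D. Bucur, S. Cito. Geometric control of the Robin Laplacian
eigenvalues: the case of negative boundary parameter. \emph{J. Geom. Anal.} 30
(2020), 4356--4385.

\bibitem{B+} D. Bucur, G. Dai, V. Ferone, P. Freitas, R. Laugesen,
V. Lotoreichik, C. Nitsch, C. Trombetti, L. Zhao. Isoperimetric inequalities
for the first Robin eigenvalue with negative boundary parameter.
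arXiv:2612.34539.

\bibitem{BFNT} D. Bucur, V. Ferone, C. Nitsch, C. Trombetti. A sharp estimate
for the first Robin--Laplacian eigenvalue with negative boundary parameter.
\emph{Rend. Lincei Mat. Appl.} 30 (2019), 665--676.

\bibitem{BFK} D. Bucur, P. Freitas, J. Kennedy. The Robin problem. In:
A. Henrot (ed.), \emph{Shape Optimization and Spectral Theory}, De Gruyter
Open, 2017, 78--119.

\bibitem{DSZ} G. Dai, Y. Sun, Y. Zhang. The sharp planar threshold in Bareket's
conjecture. arXiv:2612.09325.

\bibitem{DK} D. Daners, J. Kennedy. On the asymptotic behaviour of the
eigenvalues of a Robin problem. \emph{Differential Integral Equations} 23
(2010), 659--669.

\bibitem{EMP} P. Exner, A. Minakov, L. Parnovski. Asymptotic eigenvalue
estimates for a Robin problem with a large parameter. \emph{Port. Math.} 71
(2014), 141--156.

\bibitem{FTY} X.-Q. Fan, L.-F. Tam, C. Yu. Steklov eigenvalues on annulus.
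arXiv:1310.7686.

\bibitem{FK} P. Freitas, D. Krej\v ci\v r\'ik. The first Robin eigenvalue with
negative boundary parameter. \emph{Adv. Math.} 280 (2015), 322--339.

\bibitem{FL} P. Freitas, R.~S. Laugesen. From Neumann to Steklov and beyond,
via Robin: the Weinberger way. \emph{Amer. J. Math.} 143 (2021), 969--994.

\bibitem{HK} B. Helffer, A. Kachmar. Eigenvalues for the Robin Laplacian in
domains with variable curvature. \emph{Trans. Amer. Math. Soc.} 369 (2017),
3253--3287.

\bibitem{KOP} M. Khalile, T. Ourmi\`eres-Bonafos, K. Pankrashkin. Effective
operators for Robin eigenvalues in domains with corners. \emph{Ann. Inst.
Fourier} 70 (2020), 2215--2301.

\bibitem{Ma} F. Maggi. \emph{Sets of Finite Perimeter and Geometric Variational
Problems}. Cambridge University Press, 2012.

\bibitem{Os} R. Osserman. Bonnesen-style isoperimetric inequalities.
\emph{Amer. Math. Monthly} 86 (1979), 1--29.

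\bibitem{Pan} K. Pankrashkin. On the asymptotics of the principal eigenvalue
for a Robin problem with a large parameter in planar domains.
\emph{Nanosystems: Phys. Chem. Math.} 4 (2013), 474--483.

\bibitem{PW} L.~E. Payne, H.~F. Weinberger. Some isoperimetric inequalities for
membrane frequencies and torsional rigidity. \emph{J. Math. Anal. Appl.} 2
(1961), 210--216.

\bibitem{Sa} L.~A. Santal\'o. \emph{Integral Geometry and Geometric
Probability}. Addison-Wesley, 1976.

\bibitem{Sch} R. Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}.
2nd ed., Cambridge University Press, 2014.

\bibitem{SzN} B. Sz.-Nagy. \"Uber Parallelmengen nichtkonvexer ebener Bereiche.
\emph{Acta Sci. Math. (Szeged)} 20 (1959), 36--47.

\bibitem{We} H.~F. Weinberger. An isoperimetric inequality for the
$N$-dimensional free membrane problem. \emph{J. Rational Mech. Anal.} 5 (1956),
633--636.

\end{thebibliography}

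\end{document}
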